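\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\hh}{\tfrac12}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\d}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}
\title{A uniform two-term bound for $S_n(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $S_n(t)$ be the $n$-th iterated integral of $\frac1\pi\arg\zeta(\frac12+it)$. Assuming the Riemann hypothesis (RH), we prove that
$$\pm S_n(t)\le \frac{A_n^{\pm}\log t}{(\log\log t-2)^{n+1}}+\frac1{4(\log 2)^n}$$
for all $n\ge0$ and all $t\ge t_0$, where $t_0$ is absolute. The constants $A_n^\pm$ are smaller than those of Carneiro and Chirre for every even $n\geq 2$, and equal to theirs otherwise. The shift $2$ may be replaced by any number larger than a constant $\kappa\in(1.9929,2)$ given by a Fourier extremal problem. For every $n$ and both signs, $A_n^\pm$ and $\kappa$ are optimal among the Euler products to which the proof applies. We also give an unconditional form of the estimate. It shows that, for fixed $n\ge3$, the lower bound holds without RH.
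\end{abstract}
\maketitle

\section{Introduction}

This paper sharpens the estimate of Carneiro and Chirre \cite{CC} for the iterated integrals of the argument of the Riemann zeta-function. The method combines the maximum principle with a Fourier extremal problem and with Littmann's one-sided approximations \cite{Li}.

\subsection{Background} Let $S_0(t)=S(t)=\frac1\pi\arg\zeta(\hh+it)$, with the usual conventions. For a function $G$ on $(0,\infty)$ write
$$\Sn[G]=-\frac1\pi\im\left\{\frac{i^n}{n!}\int_0^\infty y^nG(y)\d y\right\},\qquad\text{and put}\qquad D_t(z)=\frac{\zeta'}{\zeta}\big(\hh+it+z\big).$$
For $n\ge1$ let $S_n(t)=\int_0^tS_{n-1}(\tau)\d\tau+\delta_n$, where $\delta_n=\lim_{t\to0^+}\Sn[D_t]$. These are the customary constants of integration; see the proof of \cite[Lemma 2]{CC}.

Littlewood \cite{L} showed that RH implies $S_n(t)\ll_n\log t/(\log\log t)^{n+1}$. The best published constants are those of Carneiro, Chandee and Milinovich \cite{CCM} for $n\le1$, and of Carneiro and Chirre \cite{CC}, improving on Wakasa \cite{W}, for $n\ge2$. On RH, for fixed $n$, they proved that
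\begin{equation}\label{old}
\pm S_n(t)\le\big(C_n^\pm+o(1)\big)\frac{\log t}{(\log\log t)^{n+1}}.
\end{equation}
To describe the constants, let $B_n$ be the $n$-th Bernoulli polynomial and set
$$P_n(\theta)=\sum_{j\ge1}\frac{\sin(j\theta-\frac{\pi n}2)}{j^{n+1}}=-\frac{(2\pi)^{n+1}}{2\,(n+1)!}B_{n+1}\Big(\frac\theta{2\pi}\Big)\quad(0<\theta<2\pi),\qquad A_n^\pm=\frac{\sup(\pm P_n)}{\pi\,2^{n+1}}.$$
Then $C_n^\pm=A_n^\pm$ if $n=0$ or $n$ is odd. For even $n\ge2$,
$$C_n^\pm=\frac{\sqrt2}{\pi\,2^{n+1}}\left[\frac{(1-2^{-n-2})(1-2^{1-n})\zeta(n)\zeta(n+2)}{1-2^{-n}}\right]^{1/2}>\frac{\sqrt2}{\pi\,2^{n+1}}>\frac{\zeta(n+1)}{\pi\,2^{n+1}}\ge A_n^\pm .$$
For example $A_2^\pm=\sqrt3\,\pi^2/432=\frac23C_2^\pm$.

Carneiro, Chirre and Milinovich \cite{CChM} reduced the $o(1)$ in \eqref{old} to $O_n(1/\log\log t)$. Lower-order terms in the companion bound for $\log|\zeta(\hh+it)|$ were obtained in \cite{CM}.

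\subsection{Main result} We write $\widehat f(\tau)=\int_\R f(v)e^{-i\tau v}\d v$ and $\LL f(z)=\int_\R f(v)e^{-zv}\d v$. Let $\K$ be the set of real $f\in L^2(\R)$ such that $|f(v)|\le e^{v/2}$ and $|\widehat f(\tau)|\le1$ almost everywhere. Define
$$M(a)=\sup_{f\in\K}\LL f(a)\quad(0<a<\hh),\qquad \kappa=\lim_{a\to0^+}\frac{\log M(a)}{2a}.$$
We shall see that the limit exists and that, with $\gamma_0$ Euler's constant,
\begin{equation}\label{kappa}
1.9929\ldots=\hh\big(\gamma_0+\tfrac\pi2+\log2\pi\big)\le\kappa<2.
\end{equation}

\begin{theorem}\label{T1}
Assume RH and let $k>\kappa$, for instance $k=2$. There is a $t_0$, depending only on $k$, such that for all $t\ge t_0$ and all $n\ge0$,
\begin{equation}\label{main}
\pm S_n(t)\le\frac{A_n^\pm\log t}{(\log\log t-k)^{n+1}}+\frac1{4(\log2)^n}.
\end{equation}
The last term may be replaced by
\begin{equation}\label{two}
\pm\frac{\sin(\frac{\pi n}2-t\log2)}{\pi\sqrt2\,(\log2)^n}+O_k\big((\log3)^{-n}\big).
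\end{equation}
\end{theorem}

Put $N=\log\log t/\log\log\log t$. If $n\le(1-\e)N$ and $t$ is large, the last term of \eqref{main} can be omitted, as one sees by applying the theorem with a smaller $k$. If $n\ge(1+\e)N$, the first term tends to zero, and \eqref{two} determines $S_n(t)$ up to $o(1)$. So a bound of Littlewood's shape holds up to $n\sim N$ and no further.

\subsection{An unconditional form} Let $\rho=\beta+i\gamma$ run over the non-trivial zeros, with multiplicity, and set
\begin{align*}
R_n(t)&=\frac2{n!}\sum_{\beta>1/2,\ 0<\gamma<t}\Big\{(t-\gamma)^n-\re\big(t-\gamma+i(\beta-\hh)\big)^n\Big\},\\
Z(t)&=\sum_{\beta>1/2,\ |\gamma-t|\le2\log\log t}\Big((\log t)^{\beta-\frac12}-(\log t)^{\frac12-\beta}\Big)^2 .
\end{align*}
Both vanish on RH. In any case $R_0=R_1=0$ and $R_2\ge0$.

\begin{theorem}\label{T2}
Fix $n\ge0$ and $k>\kappa$. Unconditionally, for all large $t$,
$$\pm\big(S_n(t)-R_n(t)\big)\le\frac{A_n^\pm\log t}{(\log\log t-k)^{n+1}}+O_n\left(\frac{Z(t)}{(\log\log t)^n}\right).$$
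\end{theorem}

\begin{corollary}\label{C3}
For each $n\ge3$ and all large $t$ we have, unconditionally,
$$S_n(t)\ge-\frac{A_n^-\log t}{(\log\log t-2)^{n+1}}.$$
\end{corollary}

The matching upper bound is equivalent to RH, by Theorem \ref{T1} and \cite[Theorem 4]{F}.

The error term in Theorem \ref{T2} can be omitted whenever $Z(t)=o(\log t/(\log\log t)^2)$. For illustration, the zero-free half-plane $\re s>\frac78$ of the preprint \cite{O} shows that it suffices for the sum $Z(t)$ to have $O((\log t)^{1/4-\e})$ terms. Inoue \cite{I1} had obtained Littlewood's order of magnitude for $S(t)$ from a zero-density condition in short intervals; see also \cite{I2}.

\subsection{Optimality} One expects that $S_n(t)=o(\log t/(\log\log t)^{n+1})$, and indeed much more \cite{FGH}. We do not prove this, and we do not lower the leading constants for $n=0$ or $n$ odd. Our last theorem shows that any improvement of $A_n^\pm$, or even of $\kappa$, needs more information about $\zeta$ than we use.

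Let $\mathcal E(L)$ be the class of products $F(s)=\prod_p(1-\chi(p)p^{-s})^{-1}$, with arbitrary complex numbers $|\chi(p)|\le1$, such that $F'/F$ continues analytically to the rectangle $\hh<\re s\le\frac32$, $|\im s|\le\log L$, has real part at least $-L/2$ there, and is integrable on $(\hh,\frac32)$. Put $S_n(F)=\Sn[\frac{F'}F(\hh+\cdot)]$. On RH, if $t$ is large and not an ordinate, then $F(s)=\zeta(s+it)$ lies in $\mathcal E(\log t)$ and $S_n(F)=S_n(t)$.

\begin{theorem}\label{T4}
For each $n\ge0$ and each sign, as $L\to\infty$,
$$\sup_{F\in\mathcal E(L)}\big(\pm S_n(F)\big)=\frac{A_n^\pm L}{(\log L-\kappa+o(1))^{n+1}}.$$
\end{theorem}

\subsection{Strategy outline} As in Selberg's work \cite{Se}, RH enters through the inequality $\re D_t\ge-\hh\log t$. It says that $w=D_t/(\log t+D_t)$ is bounded by $1$. A convexity argument, in the spirit of Littlewood's, shows that $w(y)$ decays roughly like $(\log t)^{-2y}$. The primes of size about $(\log t)^2$ determine the constant $M(y)$ in this decay. Fourier extremal problems of a related kind occur in \cite{CMS}.

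A conformal map then reduces the theorem to an inequality for functions with a spectral gap. That inequality needs majorants only for the pure powers $\operatorname{sgn}(x)x^n$. Thus even and odd $n$ are treated together, without the interpolation step of \cite{CC}.

\section{Representation lemmas}

Throughout, $L$ is large, $\ell=\log L$ and $z=y+i\tau$. Let $\mathcal R=\{0<y\le1,\ |\tau|\le\ell\}$. We call $G$ \emph{admissible} if it is analytic on $\mathcal R\cup\{y>\hh\}$ and:
\begin{itemize}
\item[(A)] $\re G\ge-L/2$ on $\mathcal R$, and $G$ is integrable on $(0,1)$;
\item[(B)] for $y>\hh$ we have
$$G(z)=-\sum_{m\ge2}\frac{c_m}{m^{1/2+z}}-\int_{2\ell}^\infty r(u)e^{-zu}\d u,\qquad |c_m|\le\Lambda(m),\quad|r(u)|\le \frac{e^{u/2}}{\ell}.$$
\end{itemize}

The first lemma is essentially due to Fujii \cite{F}; see also \cite{I2}.

\begin{lemma}\label{rep}
If $t>0$ is not an ordinate, then $S_n(t)=\Sn[D_t]+R_n(t)$.
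\end{lemma}
\begin{proof}
For $n=0$ this is the definition of $S(t)$. Let $n\ge1$. Between ordinates $R_n'=R_{n-1}$, and integration by parts gives $\frac{\mathrm d}{\mathrm dt}\Sn[D_t]=\mathcal S_{n-1}[D_t]$. As $t$ passes $\gamma$, a zero with $\beta=\hh+\delta>\hh$ makes $\int_0^\infty y^nD_t(y)\d y$ jump by $-2\pi i\delta^n$. So $\Sn[D_t]$ jumps by $\frac2{n!}\re(i\delta)^n$, and this cancels the jump of $R_n$. Other zeros cause no jump. The right-hand side tends to $\delta_n$ as $t\to0^+$, and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{adm}
Let $t$ be large and not an ordinate. Put $L=\log t$, $Z=Z(t)$ and $\lambda=1+4\ell Z/L$. There is an admissible $G$ such that
$$\Sn[D_t]=\lambda\,\Sn[G]+O_n(Z\ell^{-n}).$$
On RH we may take $G=D_t$.
\end{lemma}
\begin{proof}
For each zero counted in $Z$ write $\delta=\beta-\hh$ and $\nu=\gamma-t$. Summing over these zeros, let $r_0(u)=\sum e^{i\nu u}(2\cosh\delta u-2)$. Then $|r_0(u)|\le Z$ on $[0,2\ell]$. For $u\ge2\ell$ the ratio $\sinh(\delta u/2)/\sinh(\delta\ell)$ increases with $\delta\le\hh$, so $|r_0(u)|\le2Ze^{u/2}/L$. Define, by continuation from $y>\hh$,
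$$Q(z)=\int_0^\infty r_0(u)e^{-zu}\d u=\sum\Big(\frac1{z-i\nu-\delta}+\frac1{z-i\nu+\delta}-\frac2{z-i\nu}\Big),\qquad E(z)=\int_{2\ell}^\infty r_0(u)e^{-zu}\d u.$$
The function $Q-E$ is entire, and $|Q-E|\le2\ell Z$ for $y\ge0$.

On $\mathcal R$, the partial fraction formula \cite[Chapter 12]{D} and Stirling's formula give
$$\re D_t(z)=\sum_\rho\re\frac1{\frac12+it+z-\rho}-\frac12\log\frac t{2\pi}+o(1).$$
Subtracting $Q$ moves the zeros with $|\gamma-t|\le2\ell$ onto the critical line, where their contribution is positive. A remaining pair $\hh\pm\delta+i\gamma$ has $x=|t+\tau-\gamma|\ge1$ and contributes
$$\frac{2y(y^2+x^2-\delta^2)}{((y-\delta)^2+x^2)((y+\delta)^2+x^2)}>0.$$
Hence $\re(D_t-Q)\ge-L/2$ on $\mathcal R$, and $G=(D_t-E)/\lambda$ is admissible.

It remains to bound $\Sn[E]$. Let $X(z)=\frac{e^{-z}}{n!}\int_0^\infty\frac{x^ne^{-x}}{x+z}\d x$, for $|\arg z|<\pi$, be the exponential integral of order $n+1$. Classically, $X(z)+\frac{(-z)^n}{n!}\log z$ is entire, and $X(z),X''(z)\ll_n|e^{-z}|$ for $|z|\ge1$. With $d=2\ell\delta$ and $b=-2\ell\nu\neq0$, each zero contributes
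$$-\pi^{-1}(2\ell)^{-n}\im\big\{i^n\big(X(ib+d)+X(ib-d)-2X(ib)\big)\big\}$$
to $\Sn[E]$. We need this imaginary part to be $O_n(\cosh d-1)$. For $|b|\ge1$ this follows from the bound on $X''$. For $|b|<1$ we use the identity
$$\im\sum_{z=ib\pm d}(-iz)^n\log z=\pi\operatorname{sgn}(b)\re(b+id)^n.$$
It gives the bound $O_n(d^2)$ when $d\le1$. It also shows that $\im\{i^nX(ib)\}\ll_n1$, which gives the bound $O_n(e^d)$ when $d>1$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\subsection{Preliminaries} The following lemma is proved in Section \ref{ext}.

\begin{lemma}\label{M}
Let $0<a<\hh$. Then $0<M(a)<\infty$. If a complex-valued $f\in L^2(\R)$ satisfies the two inequalities defining $\K$, then $|\LL f(z)|\le M(a)^{y/a}$ for $0<y\le a$. The function $a^{-1}\log M(a)$ is nondecreasing, and \eqref{kappa} holds.
\end{lemma}

Given $\e>0$, let $\eta$ be a smooth probability density supported in $[\e,2\e]$, and put $H=\LL\eta$. In the half-plane $y\ge0$ we have $|H|\le1$, and $H$ decays faster than any power of $|z|$. Also $H(y)\ge e^{-2\e y}$. If $|f(v)|\le e^{v/2}$, then $|f*\eta(v)|\le e^{(v-\e)/2}$.

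The next lemma is a form of H\"ormander's one-sided extension of Bohr's inequality \cite{H}.

\begin{lemma}\label{gap}
Let $V>0$, and let $W$ be analytic with $|W(z)|\le e^{-Vy}$ for $y>0$. If $n=0$, suppose also that $W/(1-W)$ is integrable on $(0,1)$. Then
$$\pm\Sn\big[W/(1-W)\big]\le A_n^\pm(2/V)^{n+1}.$$
\end{lemma}
\begin{proof}
By scaling we may take $V=1$. Littmann \cite[Theorem 1 and Lemmas 1, 2]{Li} (restated in \cite[Section 2]{C}) constructed a majorant $g^+$ and a minorant $g^-$ of $\operatorname{sgn}(x)x^n$, of exponential type $1$, for which $d^\pm(x)=|g^\pm(x)-\operatorname{sgn}(x)x^n|$ satisfies
$$\int_\R d^\pm=\frac{2(2\pi)^{n+1}}{n+1}\max_{[0,1]}(\mp B_{n+1}),\qquad\widehat{d^\pm}(u)=\mp\frac{2\,n!}{(iu)^{n+1}}\quad(|u|\ge1).$$
Thus $T^\pm(\tau)=d^\pm(-\tau)/(2\,n!)\ge0$ has integral $2^{n+2}\pi A_n^\pm$, and $\widehat{T^\pm}(u)=\mp(i/u)^{n+1}$ for $u\ge1$.

For small $\e,\e'>0$ put $W_1(z)=W(z+\e)(1+\e'z)^{-2}$ and $g=W_1/(1-W_1)$. For $y\ge-\e/2$ we have $\re g\ge-\hh$ and $g\ll_{\e,\e'} e^{-y}(1+|z|)^{-2}$. By Laplace inversion, $g(z)=\int_1^\infty\alpha(u)e^{-zu}\d u$ with $\alpha\in L^1$. Therefore
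$$\pm\Sn[g]=\pm\frac1\pi\re\int_1^\infty\Big(\frac iu\Big)^{n+1}\alpha(u)\d u=-\frac1\pi\int_\R T^\pm(\tau)\re g(i\tau)\d\tau\le2^{n+1}A_n^\pm.$$
Now let $\e'\to0$ and then $\e\to0$.
\end{proof}

\subsection{The rate of decay} Let $G$ be admissible, and put
$$w=\frac G{L+G},\qquad c=\frac12+\frac1\ell.$$
All estimates below are uniform in $G$. By (A), $|w|\le1$ on $\mathcal R$. By (B), on the line $y=c$ we have $G\ll\ell$, and so $w=G/L+O(\ell^2/L^2)$.

For $|\tau_0|\le3\ell/4$, the function $w(z)L^{2z}e^{(z-i\tau_0)^2}$ is $O(\ell)$ at the boundary of the rectangle $0<y<c$, $|\tau|<\ell$. The maximum principle yields
\begin{equation}\label{crude}
w(z)\ll\ell\,L^{-2y}\qquad(0<y\le c,\ |\tau|\le3\ell/4).
\end{equation}
We now replace the factor $\ell$ by a precise constant.

\begin{lemma}\label{line}
For fixed $0<a<\hh$ we have $|w(a+i\tau_0)|\le(M(a)+o(1))L^{-2a}$ as $L\to\infty$, uniformly for $|\tau_0|\le\ell/2$.
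\end{lemma}
\begin{proof}
Take a sequence of triples $(L,G,\tau_0)$ with $L\to\infty$, along which $L^{2a}|w(a+i\tau_0)|$ tends to some $\mu\in[0,\infty]$. We must show that $\mu\le M(a)$. Fix $\e$ and consider
$$B(z)=L^{2z}w(z+i\tau_0)H(z)\qquad(0<y\le c,\ |\tau|\le\ell/4).$$
By \eqref{crude}, $B=o(1)$ on the horizontal sides of this rectangle. On the left side its boundary values satisfy $|B(i\tau)|\le|H(i\tau)|$. On the right side $B=\LL p+O(\ell^2/L)$, where $\LL p(z)=L^{2z-1}G(z+i\tau_0)H(z)$ and
$$p(v)=-\frac1L\sum_m\frac{c_m\,\eta(v+2\ell-\log m)}{m^{1/2+i\tau_0}}-\frac1L\int_{2\ell}^\infty r(u)e^{-i\tau_0u}\eta(v+2\ell-u)\d u.$$
Chebyshev's estimate gives $p(v)\ll_\e e^{v/2}$. The prime number theorem gives $\limsup|p(v)|\le e^{v/2}$ for each fixed $v$. On the whole line $y=c$ we have $\LL p\ll\ell|H|$, so the integral of $|\LL p|$ over $|\tau|>\ell/4$ is $o(1)$.

Put $q(v)=\frac1{2\pi}\int_{-\ell/4}^{\ell/4}B(i\tau)e^{i\tau v}\d\tau$. Cauchy's theorem, applied to $B(z)e^{zv}$, shows that $q(v)=p(v)+o(1)$ for each fixed $v$. Next integrate $B(z)/(z-a)$ around the rectangle. The kernel $1/(z-a)$ equals $-\int_0^\infty e^{(z-a)v}\d v$ on the left side and $\int_{-\infty}^0e^{(z-a)v}\d v$ on the right side. Hence
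\begin{equation}\label{Ba}
B(a)=\int_0^\infty q(v)e^{-av}\d v+\int_{-\infty}^0p(v)e^{-av}\d v+o(1).
\end{equation}

Since $|\widehat q(\tau)|\le|H(i\tau)|$, a subsequence of the $\widehat q$ converges weakly in $L^2$ to some $\widehat f$ with $|\widehat f|\le1$. As $H(i\tau)$ is integrable, $q\to f$ pointwise and boundedly. Then also $p\to f$ pointwise, so $|f(v)|\le e^{v/2}$. Dominated convergence in \eqref{Ba} gives $B(a)\to\LL f(a)$. By Lemma \ref{M}, $\mu H(a)\le M(a)$. Let $\e\to0$.
\end{proof}

\begin{lemma}\label{disc}
Let $k_1>\kappa$. There is an $a\in(0,\frac14)$ such that, for large $L$, we have $|w(z)|\le e^{-2(\ell-k_1)y}$ in the half-disc $\Delta_a=\{|z|<a,\ y>0\}$.
\end{lemma}
\begin{proof}
Choose $k_0\in(\kappa,k_1)$ and $a<\frac14$ with $M(a)<e^{2k_0a}$. The function
$$\log|w(z)|+2(\ell-k_0)y-4\ell\,\frac{\sin y\cosh\tau}{\cosh(\ell/2)}$$
is subharmonic in the rectangle $0<y<a$, $|\tau|<\ell/2$. Its upper limits at the boundary are at most $0$: on the right side by Lemma \ref{line}, and elsewhere because $|w|\le1$. So it is at most $0$ inside. In $\Delta_a$ its last term is $O(\ell L^{-1/2}y)$, and the lemma follows.
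\end{proof}

\subsection{Transfer to the half-plane}

\begin{proposition}\label{P}
Let $k>\kappa$ and $L\ge L_0(k)$. For every admissible $G$ and every $n\ge0$,
$$\pm\left(\Sn[G]-\frac{\im(i^nc_2)}{\pi\sqrt2\,(\log2)^{n+1}}\right)\le\frac{A_n^\pm L}{(\ell-k)^{n+1}}+O_k\big((\log3)^{-n}\big).$$
\end{proposition}
\begin{proof}
Let $k_1=(k+\kappa)/2$ and $V=2(\ell-k_1)$, and take $a$ from Lemma \ref{disc}. Implied constants in this proof depend only on $k$. The function $h(z)=e^{Vz}w(z)$ is bounded by $1$ in $\Delta_a$. The map $z\mapsto z/(1-z^2/a^2)$ takes $\Delta_a$ conformally onto the right half-plane. Its inverse $\varphi$ satisfies $0\le y-\varphi(y)\le y^3/a^2$. Set
$$W(z)=e^{-Vz}h(\varphi(z)),$$
so that $|W(z)|\le e^{-Vy}$ in the whole half-plane.

We have $h(\varphi(y))-h(y)\ll y^2$, by Cauchy's estimate for $y\le a/2$ and trivially for $a/2<y<a$. Thus $W(y)-w(y)\ll y^2e^{-Vy}$ on $(0,a)$. Since $G=Lw/(1-w)$, we obtain, for $0<y<a$,
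\begin{equation}\label{approx}
G(y)=\frac{L\,W(y)}{1-W(y)}-\frac{c_2}{2^{1/2+y}}+O\left(\frac{Ly^2e^{-Vy}}{(1-e^{-Vy})^2}+\ell L^{1-a}e^{-Vy/2}+3^{-y}\right).
\end{equation}
This also holds for $y\ge a$. There the term containing $W$ is absorbed by the second error term. So is $G(y)$ when $y\le\frac34$, by \eqref{crude} for $y\le c$ and because $G\ll\ell$ for $y\geq c$. For $y\ge\frac34$, (B) gives $G(y)+c_22^{-1/2-y}\ll3^{-y}$.

Apply $\Sn$ to \eqref{approx}, using $e^{-x}(1-e^{-x})^{-2}=\sum_jje^{-jx}$ and Lemma \ref{gap}. The left-hand side of the proposition is then at most
\begin{equation}\label{err}
\frac{L}{(\ell-k_1)^{n+1}}\left\{A_n^\pm+O\Big(\frac{(n+1)^2}{2^n\ell^2}+\ell L^{-a}\Big)\right\}+O\big((\log3)^{-n}\big).
\end{equation}
Integrating $P_n$ against $1\pm\sin(\theta-\frac{\pi n}2)$ shows that $\sup(\pm P_n)\ge\hh$, so $A_n^\pm\gg2^{-n}$. Moreover
$$\Big(\frac{\ell-k_1}{\ell-k}\Big)^{n+1}\ge1+\frac{(k-k_1)(n+1)}\ell.$$
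Hence \eqref{err} proves the proposition when $n+1\le\e_0\ell$, for a small $\e_0=\e_0(k)>0$.

If $n+1>\e_0\ell$, we use instead the bound $G(y)\ll L/y$ on $(0,\frac34)$, which follows from \eqref{approx}. The left-hand side is then $O(L/n!+(\log3)^{-n})$, and $L/n!\le e^{(n+1)/\e_0}/n!\ll(\log3)^{-n}$.
\end{proof}

\subsection{Conclusion of the proofs} By taking one-sided limits, we may assume that $t$ is not an ordinate.

On RH, apply Lemmas \ref{rep} and \ref{adm} and Proposition \ref{P}, with $c_2=2^{-it}\log2$. This gives Theorem \ref{T1} with the term \eqref{two}. Since $1/(\pi\sqrt2)<\frac14$, we obtain \eqref{main} for $n\ge n_0(k)$. For $n<n_0(k)$ the term \eqref{two} is bounded, and we absorb it by starting from a smaller $k$.

Without RH, the same three results give Theorem \ref{T2}, because $\lambda L=L+4\ell Z(t)$. The bounded terms are absorbed in the same way.

For Corollary \ref{C3} we may assume that RH is false. If $x\ge n$ and $0<\delta\le\hh$, the binomial theorem gives $x^n-\re(x+i\delta)^n\ge\hh x^{n-2}\delta^2$. The zeros with $t-n<\gamma<t$ contribute $O_n(\log t)$ to $R_n(t)$. So a single zero off the line forces $R_n(t)\ge c_0t^{n-2}$ for some $c_0>0$ and all large $t$. On the other hand, for $0<y\le2$ we have $D_t(y)=\sum_{|\gamma-t|\le1}(\hh+it+y-\rho)^{-1}+O(\log t)$ by \cite[Chapter 15]{D}, whence $\Sn[D_t]\ll_n\log t$. By Lemma \ref{rep}, $S_n(t)>0$ for large $t$. \qed

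\section{The extremal problem: proof of Lemma \ref{M}}\label{ext}

\subsection{Upper bound} For $\phi\in L^2(\R)$, Plancherel's theorem gives
$$M(a)\le J(\phi):=\frac1{2\pi}\int_\R|\widehat\phi(\tau)|\d\tau+\int_\R|e^{-av}-\phi(v)|\,e^{v/2}\d v.$$
Take
$$\phi(v)=(\hh+a)^2\int_{-\infty}^0|u|e^{u/2}e^{-a|v-u|}\d u,\qquad\widehat\phi(\tau)=\frac{2a}{a^2+\tau^2}\cdot\frac{(\frac12+a)^2}{(\frac12-i\tau)^2}.$$
Replacing $|v-u|$ by $v-u$ turns $\phi(v)$ into $e^{-av}$, so $\phi(v)\le e^{-av}$. The first term of $J(\phi)$ equals $1+2a$. The second equals $(\hh+a)^2\int_{-\infty}^0(e^{-av}-e^{av})e^{v/2}\d v$. Together they give $J(\phi)=(1+2a)/(1-2a)$.

To obtain a strict inequality for $\kappa$ we perturb $\phi$. Fix a smooth, compactly supported $\psi\ge0$ with $\psi(0)=1$ and $\int\psi(v)e^{v/2}\d v\le\frac14$. The unimodular function $m(\tau)=(\hh+i\tau)^{-1}-1$ satisfies $m\widehat\phi=|\widehat\phi|\gg a/(1+\tau^4)$, and
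$$\frac1{2\pi}\int_\R m\,\widehat\psi\d\tau=\int_{-\infty}^0\psi(v)e^{v/2}\d v-\psi(0)\le-\frac34.$$
Use the inequality $|x+\xi|\le x+\re\xi+|\xi|^2/(2x)$ with $x=m\widehat\phi$ and $\xi=\e a\,m\widehat\psi$. We find
$$M(a)\le J(\phi+\e a\psi)\le\frac{1+2a}{1-2a}-\frac{3\e a}4+\frac{\e a}4+O(\e^2a),$$
with an absolute implied constant. A small fixed $\e$ gives $\limsup_{a\to0}\frac{\log M(a)}{2a}<2$.

\subsection{Lower bound} Let $f(v)=e^{v/2}\cos(\frac\pi2e^v)$, a rescaled kernel of the cosine transform. As an improper integral, for $0\le y<\hh$,
$$\LL f(z)=b(z):=\Big(\frac\pi2\Big)^{z-\frac12}\Gamma\big(\hh-z\big)\cos\Big(\frac\pi4-\frac{\pi z}2\Big).$$
Here $|b(i\tau)|=1$, $b(0)=1$ and $b'(0)=\gamma_0+\frac\pi2+\log2\pi$. Since $\int_v^\infty f\ll e^{-v/2}$, we have $f*\eta\ll_\e e^{-|v|/2}$. Also $\LL(f*\eta)=bH$, so $f*\eta\in\K$. Letting $\e\to0$ gives $M(a)\ge b(a)$. Hence $\liminf_{a\to0}\frac{\log M(a)}{2a}\ge\hh b'(0)$.

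\subsection{Monotonicity} Let $f$ be as in the lemma. For $|\omega|=1$ and real $\tau$, the function $\re(\omega e^{-i\tau v}f(v))$ lies in $\K$. Thus $|\LL f(a+i\tau)|\le M(a)$.

The part of $\LL f$ coming from $v<0$ is bounded and continuous in $0\le y\le a$. The part coming from $v>0$ lies in the Hardy space $H^2$ and has bounded boundary values, so it is bounded too. The three lines theorem now gives $|\LL f(z)|\le M(a)^{y/a}$. In particular $M(y)^{1/y}\le M(a)^{1/a}$ for $y\le a$. So the limit $\kappa$ exists, and it satisfies \eqref{kappa}. \qed

\section{Extremal Euler products: proof of Theorem \ref{T4}}

The upper bound follows from Proposition \ref{P}. For the lower bound, fix $n$, a sign and a small $\e>0$. It suffices to find, for all large $L$, some $F\in\mathcal E(L)$ with
\begin{equation}\label{goal}
\pm S_n(F)\ge\frac{A_n^\pm L}{(\ell-\kappa)^{n+1}}-O_n\Big(\frac{\e L}{\ell^{n+2}}\Big).
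\end{equation}
Implied constants below may depend on $n$ and $\e$, except that those of terms containing a factor $\e$ do not depend on $\e$.

\subsection{A continuous model} Fix $a<\frac14$ with $M(a)\le e^{2(\kappa+\e)a}$. Since $M(1/L)\ge e^{2\kappa/L}$, there is an $f\in\K$ for which $h(z)=e^{-2(\kappa+\e)z}\LL f(z)$ satisfies $h(1/L)\ge1-3\e/L$. By Lemma \ref{M}, $|h|\le1$ in $\Delta_a$. With $\varphi$ as in the proof of Proposition \ref{P}, the function $U=1-\re h\circ\varphi$ is nonnegative and harmonic in the right half-plane. Its Poisson representation shows that $U(x)/x$ is nonincreasing for $x>0$. Hence
\begin{equation}\label{h}
1-4\e y\le h(y)\le1\qquad(1/L\le y\le a/2).
\end{equation}

Choose $\theta\in(0,2\pi)$ with $|\sin\theta|\ge L^{-1/10}$ and $\pm P_n(\theta)\ge\sup(\pm P_n)-O(L^{-1/10})$. Let $f_0=f\cdot\mathbf 1_{[-\ell,\infty)}$, and define
$$w(z)=e^{-i\theta}(1-3L^{-1/2})L^{-2z}\LL f_0(z)H(z),\qquad G_0=(L-L^{9/10})\frac w{1-w}.$$
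For $0\le y<\hh$ we have $|\LL f-\LL f_0|\le L^{y-1/2}/(\hh-y)$. So $L^{-z}\LL f_0(z)$ is an $H^2$ function whose boundary values have modulus at most $1+2L^{-1/2}$. Together with Lemma \ref{M}, this gives
\begin{equation}\label{w}
|w(z)|\le(1-L^{-1/2})L^{-y}|H(z)|\quad(y>0),\qquad w(z)\ll L^{-2y}|H(z)|\quad(0<y\le\tfrac13).
\end{equation}
Thus, for $y>0$, the function $G_0$ is bounded, $\re G_0\ge-\hh(L-L^{9/10})$, and $G_0(z)=\int_\ell^\infty\alpha(u)e^{-zu}\d u$ for a continuous $\alpha$.

Inversion on the line $y=\frac1{10}$ gives the first bound below. For the second, write $w/(1-w)=w+w^2/(1-w)$ and invert on $y=\frac13$:
\begin{equation}\label{alpha}
\alpha(u)\ll L^{4/5}e^{u/10},\qquad|\alpha(u)|\le L\,|f_0*\eta(u-2\ell)|+O(L^{-1/3}e^{u/3})\le e^{-\e/4}e^{u/2}.
\end{equation}

\subsection{Passing to the primes} Let $x_0=L$, $x_{j+1}=x_j+x_j^{3/4}$ and $I_j=(\log x_j,\log x_{j+1}]$. By Ingham's theorem \cite{In}, the interval $(x,x+x^{3/4}]$ contains $(1+o(1))x^{3/4}/\log x$ primes. Therefore
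$$m_j:=\sum_{\log p\in I_j}\frac{\log p}{\sqrt p}=(1+o(1))\int_{I_j}e^{u/2}\d u$$
uniformly in $j$. Put $\chi(p)=0$ for $p\le L$, and $\chi(p)=-m_j^{-1}\int_{I_j}\alpha(u)\d u$ for $\log p\in I_j$. By \eqref{alpha}, $|\chi(p)|\le1$ and $\chi(p)\ll L^{4/5}p^{-2/5}$.

Let $F$ be the resulting Euler product. If $u$ and $\log p$ lie in $I_j$ and $y\ge0$, then $p^{-z}-e^{-zu}\ll|z|L^{-y}e^{-u/4}$. Compare $F'/F$ with $G_0$ interval by interval, and estimate the higher prime powers trivially. This gives
\begin{equation}\label{disc2}
\frac{F'}F(\hh+z)-G_0(z)\ll|z|L^{-y}\int_\ell^\infty|\alpha(u)|e^{-u/4}\d u+\sum_{p}\frac{|\chi(p)|\log p}{p^{1+2y}}\ll(1+|z|)L^{4/5-y}.
\end{equation}
The series for this difference converges locally uniformly in $y>0$, so it continues $F'/F(\hh+z)$ to that half-plane. On $\mathcal R$ the difference is $o(L^{9/10})$. Hence $F\in\mathcal E(L)$. Moreover \eqref{disc2} gives $S_n(F)=\Sn[G_0]+O(L^{4/5})$.

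\subsection{Conclusion of the proof} Let $V=2(\ell-\kappa)$ and $g(x)=-\frac1\pi\im\{i^n/(e^{x+i\theta}-1)\}$. Then
\begin{equation}\label{model}
\frac1{n!}\int_0^\infty y^ng(Vy)\d y=\frac{P_n(\theta)}{\pi V^{n+1}}.
\end{equation}
We compare this with $\Sn[w/(1-w)]$. Since $e^{i\theta}w(y)$ is real, $|1-w(y)|\ge|\sin\theta|$. So the range $y\le L^{-1/5}$ contributes $O(L^{-1/10})$ to either integral. By \eqref{w}, the range $y\ge a/2$ contributes $O(L^{-a/2})$. In the remaining range, \eqref{h} gives
$$w(y)=e^{-i\theta}e^{-V(y)y},\qquad\text{with } V(y)=V+O(\e)\text{ real}.$$

Replacing $V$ by $V(y)$ in this range changes \eqref{model} by $O_n(\e\ell^{-n-2})$. For $n\ge1$ this follows from the bound $|g'(x)|\le e^{-x}(1-e^{-x})^{-2}$. For $n=0$ the function $g(x)=\sin\theta/(2\pi(\cosh x-\cos\theta))$ is monotone, and we compare with \eqref{model} at the two values $V\pm O(\e)$. Consequently
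$$\pm\Sn\Big[\frac w{1-w}\Big]\ge\frac{A_n^\pm}{(\ell-\kappa)^{n+1}}-O_n(\e\ell^{-n-2})$$
for large $L$, and \eqref{goal} follows. \qed

\end{document}
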